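\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\parskip \medskipamount

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gn}{G^{(n)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Vd}{V_{\mathrm{def}}}

\begin{document}

\title{The chromatic number of a randomly twisted hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
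\maketitle

\begin{abstract}
We determine the chromatic number of a randomly twisted hypercube on $2^n$ vertices. Let $q_*$ be the real solution of $(2q_*-1)\log q_*=n$. We show that with high probability the chromatic number is one of two explicit consecutive integers, and that it equals $\lceil q_*\rceil$ for all $n$ outside a set of density zero. The best previous lower bound was that it diverges. We also show that the asymptotic value $n/(2\log n)$ persists under arbitrary dependence between matchings of the same generation, and in particular holds for the duplicube.
\end{abstract}

\section{Introduction}

A twisted hypercube is assembled like a Boolean hypercube, except that at every stage the two halves are joined by a random matching. This paper is about the number of colours needed to colour it properly.

\begin{definition}
Let $N=2^n$ and $V=\{0,\dots,N-1\}$. A \emph{block of type $k$} is an interval $[j2^k,(j+1)2^k)\subseteq V$ with $j$ an integer. In every block of type $k\ge1$, join the lower half to the upper half by a perfect matching, whose edges are said to have \emph{type $k$}. If the matchings are uniform and independent, the resulting graph $\Gn$ is a \emph{twisted hypercube}.

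If we only assume that each matching is uniform conditionally on all edges of smaller type, we speak of a \emph{dependent twisted hypercube}. An example is the \emph{duplicube}, in which all blocks of a given type use the same matching.
\end{definition}

The independent model is due to Dudek et al~\cite{Dudek}, who proved that its diameter is asymptotically optimal. Dependent models were introduced by Benjamini, Dikstein, Gross and Zhukovskii~\cite{BDGZ}, with the aim of understanding which properties of these graphs come from the hypercube and which from a random $n$-regular graph. The spectral gap is that of the hypercube, while the limiting spectral distribution and the asymptotic diameter~\cite{ACDM} are those of a random regular graph.

The chromatic number is one of the open problems in~\cite{BDGZ}. Baran and \v{S}arkovi\'c~\cite{BS}, in a paper which also finds the order of the mixing and cover times, recently showed that $\chi(\Gn)\to\infty$ in probability. They find fixed subgraphs of large chromatic number, and they ask for a reasonable lower bound in terms of $n$. In the other direction, Molloy's theorem on triangle-free graphs~\cite{Molloy} gives $\chi(\Gn)\le(1+o(1))n/\log n$.

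Much more is known for random graphs without geometry. Achlioptas and Naor~\cite{AN} found two explicit values for the chromatic number of the Erd\H{o}s--R\'enyi graph of fixed average degree $d$, and Coja-Oghlan and Vilenchik~\cite{CV} found the exact value for a set of $d$ of density one. For random regular graphs of fixed degree, Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH} showed that $q$-colourability is lost at degree $(2q-1)\log q+O(1)$. For growing degrees, see~\cite{CFRR} for the asymptotic value and~\cite{BK} for concentration.

We show that a twisted hypercube obeys the same rule as a random regular graph of fixed degree. Let $q_*=q_*(n)>1$ be the real number with
\[(2q_*-1)\log q_*\quad=\quad n,\]
so that $q_*\sim n/(2\log n)$. We prove two theorems.

\begin{maintheorem}\label{thm:main}
For all large $n$, with probability at least $1-2e^{-n}$ we have
\[\left\lceil q_*-\frac{1}{\log n}\right\rceil\quad\le\quad\chi(\Gn)\quad\le\quad\left\lceil q_*+\frac{200}{\log n}\right\rceil.\]
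The two bounds differ by at most one. For all but $O(y/\log y)$ of the integers $n\le y$, both are equal to $\lceil q_*\rceil$.
\end{maintheorem}

\begin{maintheorem}\label{thm:dep}
For all large $n$, any dependent twisted hypercube $G$ on $2^n$ vertices satisfies
\[\left\lceil q_*-\frac{1}{\log n}\right\rceil\quad\le\quad\chi(G)\quad\le\quad q_*+\frac{2n}{\log^2n}\]
with probability at least $1-2e^{-n}$. In particular $\chi(G)=(1+o(1))\,n/(2\log n)$.
\end{maintheorem}

\subsection{Notation}

Logarithms are natural, implicit constants are absolute, and $n$ is always sufficiently large. The number of colours is an integer $q\sim n/(2\log n)$, and $p=1-1/q$. A \emph{colouring} is any map to $\Z_q$, proper or not.

For functions on $\Z_q$ or $\Z_q^2$ we write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm. A function is \emph{centred} if its values sum to zero. On either set, $\U$ is the uniform distribution, $\U(f)$ is the average of $f$, and $D(\rho)$ is the relative entropy of $\rho$ with respect to $\U$.

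Given colourings $\sigma,\tau$, the \emph{label} of a vertex $v$ is $x_v=(\sigma(v),\tau(v))$. The \emph{overlap} $\rho_W$ on a set $W$ is the empirical distribution of its labels, and $\delta_W=\rho_W-\U$. We write $\alpha^\sigma_W$ for the empirical distribution of $\sigma$ on $W$ minus $\U$. Note that $\|\alpha_W^\sigma\|\le\sqrt q\,\|\delta_W\|$.

For $f$ on $\Z_q^2$, let $Kf(x)$ be the sum of $f(y)$ over all $y$ that agree with $x$ in at least one coordinate. The operator $K$ is symmetric, has norm $2q-1$, and preserves centred functions. We have
\begin{equation}\label{eq:K}
K\delta_W(c,c')=\alpha_W^\sigma(c)+\alpha_W^\tau(c')-\delta_W(c,c'),\qquad 1-K\rho_W(x)=p^2-K\delta_W(x).
\end{equation}
The second expression is the proportion of labels in $W$ that differ from $x$ in both coordinates.

We will repeatedly use the following standard fact.

\begin{lemma}\label{lem:iid}
Suppose that the elements of $W\subseteq V$ carry labels from a set of size at most $q^2$. The law of the sequence of labels in a uniform ordering of $W$ is at most $e^{n^3}$ times the law of $|W|$ independent samples from their empirical distribution.
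\end{lemma}

\begin{proof}
The first law is the second conditioned on reproducing the empirical distribution exactly. This is the most likely of at most $(|W|+1)^{q^2}$ possible empirical distributions.
\end{proof}

\subsection{Overview}

The theorems follow from three statements about a given number of colours.

\begin{proposition}\label{prop:upper}
If $n\le(2q-1)\log q-200$, then $\chi(\Gn)\le q$ with probability at least $1-e^{-n}$.
\end{proposition}

\begin{proposition}\label{prop:lower}
If $n\ge(2q-1)\log q+1$, then a dependent twisted hypercube $G$ has $\chi(G)>q$ with probability at least $1-e^{-n}$.
\end{proposition}

\begin{proposition}\label{prop:dep}
If $n\le(2q-1)\log q-200$, then with probability at least $1-e^{-n}$ a dependent twisted hypercube $G$ has a set of vertices $\Vd$ such that $\chi(G-\Vd)\le q$ and every vertex has at most $n/\log n$ neighbours in $\Vd$.
\end{proposition}

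\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dep}]
The function $f(x)=(2x-1)\log x$ has derivative $(2+o(1))\log n$ on $[q_*-2,q_*+2]$. So Proposition~\ref{prop:lower} applies to $q=\lceil q_*-1/\log n\rceil-1$, and the other two propositions apply to $q=\lceil q_*+200/\log n\rceil$. If the bounds in Theorem~\ref{thm:main} differ, then $n=f(j)+O(1)$ for some integer $j$. There are $O(y/\log y)$ such $n\le y$.

A twisted hypercube has no triangles, because a triangle would contain two adjacent edges of its largest type. By~\cite{Molloy}, a triangle-free graph of maximum degree at most $d$ has chromatic number at most $(1+o(1))d/\log d$ as $d\to\infty$. Hence $\Vd$ can be coloured with $(1+o(1))n/\log^2n$ new colours.
\end{proof}

Most of the work goes into Proposition~\ref{prop:upper}. The usual ways of completing a second moment argument are not suited to this graph. Every vertex lies on short cycles, which obstructs small subgraph conditioning. Concentration inequalities leave a small set uncoloured, and such a set could contain a whole block that needs almost as many colours as $\Gn$.

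Instead we insert the vertices one at a time, finishing each block before starting the next, and follow a weighted count $Z_t$ of the colourings that survive. The earlier neighbours of a new vertex are drawn from `pools' of unmatched vertices. Suppose that two independent surviving colourings typically have nearly uniform overlap on every pool. Then $\log Z_t$ loses very little on average in the next step. Moreover, the new vertex can only fail to have a colour if order $q$ of its neighbours are exceptional, and this is unlikely enough for a union bound over all $N$ vertices.

To show that the overlaps stay nearly uniform, we test them on the dyadic intervals that make up $[0,t)$. If the first failed test concerns an interval of length $m$, we run a second moment calculation over the last $2m$ or fewer steps only. The cost of failing is then compared with the loss in $\log Z$ over those same steps. This gives control in every block, including blocks of size polynomial in $n$.

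Several ideas come from earlier work. Following the logarithm of a count along an exposure process is in the spirit of Johansson, Kahn and Vu~\cite{JKV}. Bounding the loss of free energy by overlaps, and overlaps by the loss of free energy, is familiar from spin glasses~\cite{GT}. Replacing the constraints at a vertex by simpler random constraints is related to the sharp threshold arguments in~\cite{AF,Carenini}. Lemma~\ref{lem:entropy} is a version of the optimisation over doubly stochastic matrices in~\cite{AN,CV}. Apart from standard inequalities, the only result that we use without proof is Molloy's theorem, and only for Theorem~\ref{thm:dep}.

\subsection{Organisation}

Proposition~\ref{prop:upper} occupies Sections~\ref{sec:expl} to~\ref{sec:pairs}. Section~\ref{sec:expl} sets up the exploration, Section~\ref{sec:cell} deals with the edges of small type, Section~\ref{sec:step} analyses one step, and Section~\ref{sec:pairs} contains the second moment calculation and the conclusion. Propositions~\ref{prop:lower} and~\ref{prop:dep} are proved in Sections~\ref{sec:lower} and~\ref{sec:dep}.

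\section{The exploration and the weights}\label{sec:expl}

Except in Section~\ref{sec:lower}, we assume that $n\le(2q-1)\log q-200$. Set
\[
\eps=n^{-200},\qquad \eps_1=\eps\log^2n,\qquad M=2^{\lceil500\log_2n\rceil},\qquad b=M^5=2^{k_1},\qquad bM^3=2^{k_2}.
\]
Note that $k_1,k_2=O(\log n)$, so $k_2q=O(n)$. A type $k$ is \emph{medium} if $k_1<k\le k_2$ and \emph{high} if $k>k_2$. A \emph{cell} is a block of type $k_1$. We condition on the edges inside the cells; nothing will depend on their distribution.

The last few edges of a perfect matching are determined by the others, so we arrange never to reveal them. In each cell, call the last $nb/M$ vertices \emph{flexible}, and divide them into groups $1,\dots,n$ of size $b/M$. The other vertices are \emph{ordinary}. An edge of type $k>k_1$ is \emph{free} if its larger endpoint is in group $k$. A colouring $\sigma$ \emph{respects} an edge $vw$ if $\sigma(v)\ne\sigma(w)$ and, in case $v$ or $w$ is flexible, also $\sigma(v)\ne\sigma(w)\pm1$.

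\begin{lemma}\label{lem:repair}
If some colouring respects all edges that are not free, then $\chi(\Gn)\le q$.
\end{lemma}

\begin{proof}
Go through the flexible vertices in increasing order. Each is the larger endpoint of at most one free edge. If that edge is currently monochromatic, add $1$ to the colour of the vertex. At the end all free edges are properly coloured, and so are all edges that were respected.
\end{proof}

\begin{definition}[The prior]
For a cell $Q$, let $\nu_Q$ be the law of the following random colouring. Go through $Q$ in increasing order, and give each vertex a uniform colour among those that respect its edges to earlier vertices of $Q$. Let $I_Q(\sigma)=\frac b2\|\alpha_Q^\sigma\|_1$ be the \emph{imbalance} of $\sigma$, and let $\nu_Q^*$ be the probability measure proportional to $e^{-I_Q\log^2n}\nu_Q$. Let $\nu^*$ be the product of the $\nu_Q^*$ over all cells.
\end{definition}

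\begin{definition}[The exploration]
The steps are numbered $0,\dots,N-1$, and time $t$ is the moment just before step $t$. The \emph{current cell} is the cell containing the number $t$, and $\bar t$ is its first element. We call $t$ \emph{late} if it is among the last $2nb/M$ elements of this cell.

Step $t$ inserts a vertex $v_t$ of the current cell. It is drawn uniformly from the set $U_0(t)$ of ordinary vertices of the cell not yet inserted. Once these are exhausted, the flexible vertices follow in increasing order.

A type $k>k_1$ is \emph{active} at time $t$ if $t$ is in the upper half of its block of type $k$. In that case $U_k(t)$ is the set of vertices in the lower half whose type $k$ edge has not been revealed. For each active $k$, unless the type $k$ edge of $v_t$ is free, step $t$ reveals its other endpoint. This \emph{partner} is uniform on $U_k(t)$, independently for different $k$. We call $U_0(t)$ and the $U_k(t)$ \emph{pools}, and write $\F_t$ for the information revealed by time $t$.
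\end{definition}

Because of the free edges, we always have $|U_k(t)|\ge2^{k-1}/M$ for active $k$.

\begin{definition}[The weights]
For a colouring $\sigma$ of $V$, let $h_t^\sigma=p^{-1}\sum_k\alpha^\sigma_{U_k(t)}$, summed over the active high types. If this function has supremum norm above $1$, replace it by $0$. Define
\[
g_t(\sigma)=e^{h^\sigma_{\bar t}(\sigma(v_t))}\prod_{w\text{ partner of }v_t}\frac{\mathbf 1\{\sigma\text{ respects }v_tw\}}{p},\qquad L_t=\prod_{i<t}g_i,\qquad Z_t=\sum_\sigma\nu^*(\sigma)L_t(\sigma).
\]
When $Z_t>0$, put $\mu_t=\nu^*L_t/Z_t$ and $X_t=Z_{t+1}/Z_t=\mu_t(g_t)$.
\end{definition}

The factor $e^h$ offsets the disadvantage of a colour that is overrepresented in the pools. Note that $Z_0=1$ and $g_t\le ep^{-n}\le n^3$. By Lemma~\ref{lem:repair}, our goal is to show that $Z_N>0$.

\begin{definition}[The tests]
For $t<N$, split $[0,t)$ into consecutive intervals whose lengths are strictly decreasing powers of two. The list $\cL(t)$ starts with those of length at least $b$, from left to right. If $t$ is not late, it continues with the current cell, and then with the intervals of length in $[b/M^2,b)$, from left to right.

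Fix a pair $(\sigma,\tau)$, and let $A\in\cL(t)$ have first element $s_A$. We attach to $A$ the following centred functions on $\Z_q^2$.
\begin{itemize}
\item If $|A|\ge b$, the function $Y_A=|A|\,\delta_A$.
\item If $A$ is not the current cell, the functions $Y_{A,k}=\sum_w(\mathbf 1_{x_w}-\rho_{U_k(s_A)})$, where $w$ runs over the vertices drawn from $U_k$ during the steps in $A$. Here $k$ is any type active at time $s_A$, and we also allow $k=0$ if $|A|<b$.
\end{itemize}
The pair \emph{passes} $A$ if all these functions have norm at most $\eps|A|$. It is \emph{good} at time $t$ if it passes all members of $\cL(t)$, and \emph{bad} otherwise.
\end{definition}

Call the time $t$ \emph{safe} if $Z_t>0$, the proportion of flexible vertices in each pool is at most $2n/M$, and the bad pairs have $\mu_t^{\otimes2}$-measure at most $e^{-n^2}$. Proposition~\ref{prop:upper} rests on the next two results.

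\begin{proposition}\label{prop:step}
If $t$ is safe, then $\Pp(X_t<e^{-n^2}\mid\F_t)\le e^{-4n}$. If in addition $t$ is not late, then
\[\E\left[\min(-\log X_t,\,n^2)\mid\F_t\right]\quad\le\quad O(n\eps^2\log^6n).\]
\end{proposition}

\begin{proposition}\label{prop:pairs}
For $A\in\cL(t)$, let $W_{t,A}$ be the sum of $\nu^*(\sigma)\nu^*(\tau)L_t(\sigma)L_t(\tau)$ over the pairs for which $A$ is the first member of $\cL(t)$ that they do not pass. There is a constant $c>0$ such that
\[\E[W_{t,A}\mid\F_{s_A}]\quad\le\quad e^{-cq^2\eps^2|A|}\,Z_{s_A}^2.\]
\end{proposition}

These will fit together because $n\log^6n=o(q^2)$.

\section{Estimates regarding a single cell}\label{sec:cell}

In this section we fix a cell $Q$ and drop it from the notation. We first show that $\nu$ is close to a product measure, in the sense of a Brascamp--Lieb inequality. The concentration step in the proof is the usual one under Dobrushin's condition, see~\cite{Kulske}.

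\begin{lemma}\label{lem:BL}
Define $r$ by $1/r=1-q^{-1/3}$. For any functions $G_v:\Z_q\to[0,\infty)$,
\[\E_\nu\prod_{v\in Q}G_v(\sigma(v))\quad\le\quad\prod_{v\in Q}\U(G_v^r)^{1/r}.\]
\end{lemma}

\begin{proof}
Let $\kappa_v$ be the law of $\sigma(v)$ given the earlier colours. It is uniform on at least $q-3k_1$ colours. Changing the colours of $j$ neighbours of $v$ changes it by at most $4j/q$ in total variation. Since $\nu$ is invariant under adding a constant to all colours, each $\sigma(v)$ is uniform.

Consider $R=\sum_v\kappa_v(f_v)$, for functions $f_v$ with $\|f_v\|_\infty=a_v$. Fix the colours before a vertex $w$, give $w$ two different admissible colours, and continue both colourings with the optimal coupling at each vertex. Let $B$ be the adjacency matrix of the cell, which has norm $k_1$. The vector of disagreement probabilities is at most $\sum_{j\ge0}(4B/q)^j\mathbf 1_w$. So the two conditional expectations of $R$ differ by at most the $w$th entry of $\frac8q\sum_{j\ge0}(4B/q)^jBa$. This vector has norm at most $16k_1\|a\|/q$. By Hoeffding's lemma and $a_v^2\le q\,\U(f_v^2)$,
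\begin{equation}\label{eq:R}
\log\E\, e^{\sqrt q\,(R-\E R)}\quad\le\quad32k_1^2\sum_v\U(f_v^2).
\end{equation}

Let $\gamma=1/(1+\sqrt q)$. By homogeneity we may assume that $G_v=u_v^{1-\gamma}$ with $\U(u_v)=1$. Put $\Ent(u_v)=\U(u_v\log u_v-u_v+1)$ and $f_v=\min(u_v,2)-1$. A pointwise comparison gives $\U(f_v^2)+\U((u_v-2)_+)\le4\Ent(u_v)$. Also,
\[\log\kappa_v(u_v)\quad\le\quad\kappa_v(u_v)-1\quad\le\quad\kappa_v(f_v)-\U(f_v)+\frac{4k_1}q\,\U((u_v-2)_+).\]
With~\eqref{eq:R} this yields $\log\E\prod_v\kappa_v(u_v)^{\sqrt q}\le128k_1^2\sum_v\Ent(u_v)$. The product $\prod_vu_v(\sigma(v))/\kappa_v(u_v)$, with $0/0=0$, has mean at most one. H\"older's inequality therefore gives
\[\log\E\prod_vu_v(\sigma(v))^{1-\gamma}\quad\le\quad128\gamma k_1^2\sum_v\Ent(u_v).\]
On the other hand, Jensen's inequality under the measure $u_v\U$ gives $\frac1r\log\U(G_v^r)\ge(q^{-1/3}-\gamma)\Ent(u_v)$. Since $q^{-1/3}-\gamma\ge128\gamma k_1^2$, the lemma follows.
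\end{proof}

A distribution on $\Z_q^2$ is \emph{balanced} if both of its marginals are uniform.

\begin{lemma}\label{lem:entropy}
Let $\rho=\U+\delta$ be balanced, and let $y=(q-1)\|\delta\|^2/p^2$. Then $0\le y\le1$ and
\[D(\rho)\quad\ge\quad y\log q+\frac{y(1-y)}{40}-\frac{80y}q.\]
\end{lemma}

\begin{proof}
The matrix $(a_{ij})=q\rho$ is doubly stochastic. Let $\psi(a)=a\log(qa)-a+1/q\ge0$. Then $D(\rho)$ and $y$ are the averages over the rows of
\[D_i=\sum_j\psi(a_{ij})\qquad\text{and}\qquad y_i=p^{-1}\sum_j(a_{ij}-1/q)^2\in[0,1].\]
Call row $i$ \emph{heavy} if it has an entry $1-z_i>0.9$, and \emph{light} otherwise. Say there are $\beta q$ heavy rows. Their large entries lie in $\beta q$ distinct columns, which we also call heavy.

For a heavy row we have $1-3z_i\le y_i\le1-2z_i+2z_i^2$ and $D_i\ge(1-z_i)\log q-z_i\log(e/z_i)$. Hence
\[D_i-y_i\log q\quad\ge\quad z_i\big(\log(qz_i)-1-2z_i\log q\big)\quad\ge\quad3z_i-e^4/q.\]
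For $z_i\ge q^{-1/2}$ the last step holds because the bracket is at least $0.3\log q-1$. For smaller $z_i$ it follows from $2z_i\log q\le1$ and $z(\log(qz)-5)\ge-e^4/q$.

Since $\psi''$ is decreasing, so is $\psi(a)/(a-1/q)^2$, and at $a=0.9$ this ratio exceeds $1.1\log q$. So a light row has $0.95D_i\ge(\log q+1)y_i$. For the remaining $0.05D_i$ we keep only the heavy columns and use $\psi(a)\ge\frac1{2q}-a$. The entries in light rows and heavy columns sum to at most $\sum z_i$. Write $y'=\frac1q\sum_{\text{light}}y_i$ and $z=\frac1q\sum_{\text{heavy}}z_i$. Adding everything up,
\[D(\rho)-y\log q\quad\ge\quad y'+2z+\frac{\beta(1-\beta)}{40}-\frac{e^4\beta}q.\]
Finally $\beta-3z\le y-y'\le\beta$, which gives $y(1-y)\le y'+\beta(1-\beta)+3z$ and $y\ge0.7\beta$.
\end{proof}

For a pair of colourings let $\Delta_Q=I_Q(\sigma)+I_Q(\tau)$. We round $\rho_Q$ to a balanced distribution $\til\rho_Q=\U+\til\delta_Q$ as in~\cite{AWR}. Scale down the rows of mass above $1/q$, then do the same for the columns, and restore the missing mass in proportion to the product of the row and column deficits. This moves $\rho_Q$ by at most $\Delta_Q/b$ in total variation. For a union of cells, we define $\til\rho$ and $\til\delta$ by averaging and $\Delta$ by summing. Let
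\[\varphi(\delta)=\log\left(1+\|\delta\|^2/p^2\right).\]
On the set of $\delta$ with $\U+\delta$ balanced we have $\|\delta\|\le p$, so there $\varphi$ is convex and $\varphi(\delta)\ge\|\delta\|^2/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\log\left(1+\ip{\delta}{\delta'}/p^2\right)\quad\le\quad\tfrac12\big(\varphi(\delta)+\varphi(\delta')\big).
\end{equation}

\begin{lemma}\label{lem:cell}
Let $\sigma,\tau$ be independent with law $\nu^*_Q$.

(a) If $F_v$ are centred functions on $\Z_q^2$ with $\|F_v\|_\infty\le\frac12$, then
\[\log\E\exp\Big(\sum_{v\in Q}F_v(x_v)\Big)\quad\le\quad\frac2{q^2}\sum_{v\in Q}\|F_v\|^2+\frac{2b}M.\]

(b) If $0\le\lambda\le q^2\eps$, then
\[\log\E\exp\Big(\frac{n-k_1+1}2\,b\,\varphi(\til\delta_Q)+2\lambda b\|\til\delta_Q\|+\frac12\Delta_Q\log^2n\Big)\quad\le\quad\frac{16\lambda^2b}{q^2}+\frac{3b}M.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:BL} with $G_v=(q\pi)^{1/r}$, the empirical colour distribution equals $\pi$ with $\nu$-probability at most $e^{-bD(\pi)/r}$. Pinsker's inequality and a union bound give
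\begin{equation}\label{eq:bal}
\nu(I>b^{0.6})\le(b+1)^qe^{-M}\le\tfrac12,\qquad\text{and hence}\qquad\nu^*\le e^{b/M-I\log^2n}\,\nu.
\end{equation}
Applying Lemma~\ref{lem:BL} first to $\tau$ and then to $\sigma$ shows that it also holds for $\nu^{\otimes2}$ and functions on $\Z_q^2$. Since $\U(e^{rF_v})\le1+r^2\|F_v\|^2/q^2$, part (a) follows.

For (b), we bound $\nu^{\otimes2}(\rho_Q=\rho)$ in two ways. Taking $G_v=(q^2\rho)^{1/r}$ gives the bound $e^{-bD(\rho)/r}$. Next, the total number of colours excluded while sampling from $\nu$ is at most $bk_1/2+2k_1nb/M$, so $\nu(\tau)\le q^{-b}e^{b(k_1+1)/(2q)}$ for all $\tau$. Let $\pi$ be the first marginal of $\rho$. For fixed $\sigma$, at most $q^be^{b(D(\pi)-D(\rho))}$ colourings $\tau$ give the overlap $\rho$. The product of these two quantities is our second bound.

By Fano's inequality, two distributions on at most $q^2$ points at total variation distance $d$ have entropies differing by at most $d\log(eq^2/d)\le d\log(q^2b)+1/b$. So $bD(\pi)$ and $b|D(\rho)-D(\til\rho)|$ are both at most $O(\Delta\log n)+1$. Together with~\eqref{eq:bal} we obtain
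\begin{equation}\label{eq:type}
\Pp(\rho_Q=\rho)\,e^{\frac12\Delta\log^2n}\le e^{-b\mathcal R+2b/M+2},\qquad\mathcal R=\max\Big\{\frac{D(\til\rho)}r,\;D(\til\rho)-\frac{k_1+1}{2q}\Big\}.
\end{equation}

We claim that $\mathcal R\ge\frac12(n-k_1+2)\varphi(\til\delta)$. Let $y$ be as in Lemma~\ref{lem:entropy} for $\til\rho$, so that $\varphi=\log(1+\frac y{q-1})$. Then $\varphi\ge y/q$ and $(q-\frac12)\varphi\le y+y(1-y)/q+y/q^2$. By our assumption on $n$,
\[\frac{n-k_1+2}2\,\varphi\quad\le\quad y\log q+\frac{y(1-y)\log q}q-\frac{(k_1+197)y}{2q}.\]
If $y\le\frac12$, then Lemma~\ref{lem:entropy} gives $D(\til\rho)/r\ge y\log q+y/100$, which is enough. If $y\ge\frac12$, the second term in $\mathcal R$ exceeds the right-hand side by at least
\[y(1-y)\Big(\frac1{40}-\frac{\log q}q\Big)-\frac{(1-y)k_1}{2q}+\frac{37y-1}{2q}\quad\ge\quad0.\]
This proves the claim.

Now consider $\frac12(n-k_1+1)\varphi(\til\delta)+2\lambda\|\til\delta\|-\mathcal R$. If $\|\til\delta\|\ge q^{-2}$, then by the claim it is at most $2\lambda\|\til\delta\|-\|\til\delta\|^2/4\le0$. Otherwise $\til\rho\le2/q^2$, so $\mathcal R\ge D(\til\rho)/2\ge q^2\|\til\delta\|^2/8$. The expression is then at most $2\lambda\|\til\delta\|-q^2\|\til\delta\|^2/16\le16\lambda^2/q^2$. Summing~\eqref{eq:type} over the at most $(b+1)^{q^2}$ values of $\rho$ completes the proof.
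\end{proof}

\section{Estimates regarding the pools and a single step}\label{sec:step}

\subsection{The pools}

Fix a pair $(\sigma,\tau)$. When the time is understood we write $\rho_k,\delta_k,\alpha_k^\sigma$ for the statistics of the pool $U_k$. We call the pool \emph{typical} if $\|\delta_k\|\le\eps_1$. A typical pool has $\rho_k\le2/q^2$.

\begin{lemma}\label{lem:drift}
(a) Suppose that the pair passes all members of $\cL(t)$ before $A$. Then at time $s_A$ the pools of active type are typical, and so is $U_0$ if $|A|<b$.

(b) Suppose that the pair is good at time $t$. Then at time $t$ the pools of active high type are typical. If $t$ is not late, then all pools are typical.
\end{lemma}

\begin{proof}
A pool of active type $k$ started as a member $S$ of the list of length $2^{k-1}$. The pair passes $S$, so initially $\|\delta_k\|\le\eps$. During each later interval $A'\subseteq[0,t)$ of the list, $\delta_k$ changes by $-Y_{A',k}/|U_k|$, where the size is taken at the end of $A'$. At that moment at least $|A'|$ vertices of the upper half remain to be inserted, so $|U_k|\ge\max(|A'|,|S|/M)$. The lengths $|A'|$ are distinct powers of two below $|S|$. So the intervals that are passed change $\delta_k$ by at most $\eps(\log_2M+2)$ in total.

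The same argument applies to $U_0$, with the current cell as $S$. It starts with $\|\delta_0\|\le\eps+O(n/M)$, and at times that are not late its size is at least half the number of remaining steps in the cell. This proves (a).

For (b) it remains to account for the last steps before $t$, which lie in no listed subinterval of $[0,t)$. If $t$ is not late, there are fewer than $b/M^2$ of them and all pools have size at least $b/M$. If $t$ is late, there are fewer than $b$ of them and the high pools have size at least $bM^2$. In both cases the additional change is $O(1/M)$.
\end{proof}

\begin{lemma}\label{lem:field}
Suppose that the pools of active type are typical at time $s$. Then the function
\[\Phi_s(c,c')=h_s^\sigma(c)+h_s^\tau(c')-p^{-2}\sum_{k\text{ active}}K\delta_k(c,c')\]
is centred and has $\|\Phi_s\|=O(n\eps_1)$. If $s$ and $s'$ lie in a common block of length $2bM$, then $\|h_{s'}^\sigma-h_s^\sigma\|_\infty=O(n/M)$, and likewise for $\tau$.
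\end{lemma}

\begin{proof}
The sum defining $h_s^\sigma$ has norm $o(1)$, so it is not replaced by $0$. By~\eqref{eq:K}, a high type contributes $p^{-2}\delta_k(c,c')-(qp^2)^{-1}(\alpha^\sigma_k(c)+\alpha^\tau_k(c'))$ to $\Phi_s$, and this has norm $O(\eps_1)$. Each of the at most $k_2$ medium types contributes a function of norm $O(q\eps_1)$. For the last claim, the same high types are active at $s$ and $s'$. Their pools have size at least $bM^2$ and change by at most $2bM$ vertices.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

We condition on $\F_t$ throughout. We first show that for a constant $C$ and all integers $k_2\le j\le q/20$,
\begin{equation}\label{eq:tail}
\Pp\left(X_t<e^{-Cj\log n}\right)\quad\le\quad n^{-190j}.
\end{equation}
Taking $j=\lfloor q/20\rfloor$, for which $j\log n\sim n/40$, then gives the first assertion.

Fix $v=v_t$ and a set $J$ of $3(j+k_2)\le q/4$ consecutive colours. Draw the partners of high type one by one, while updating a measure $\mu$ which starts as $\mu_t$. Call a partner $w$ \emph{special} if $\mu(\sigma(w)\in J)>2|J|/q$. If it is not special, condition $\mu$ on $\sigma(w)\notin J$. We always have $\mu\le2^n\mu_t$, so the bad pairs have $\mu^{\otimes2}$-measure at most $4^ne^{-n^2}$.

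Let $f=\mathbf 1_J-|J|/q$. For $w$ uniform on a high pool $U_k$, Lemma~\ref{lem:drift} gives
\[\E\Big(\mu(\sigma(w)\in J)-\frac{|J|}q\Big)^2\quad=\quad\mu^{\otimes2}\big(\ip{\delta_k}{f\otimes f}\big)\quad\le\quad|J|\eps_1+4^ne^{-n^2}.\]
So each partner is special with conditional probability at most $q^2\eps_1$. The probability of $j$ or more special partners is at most $(nq^2\eps_1)^j\le n^{-190j}$.

Suppose there are fewer. The set of $\sigma$ in which all other high partners avoid $J$ has $\mu_t$-measure at least $(1-2|J|/q)^n=e^{-O(j\log n)}$. Take such a $\sigma$ in the support of $\mu_t$. The special partners, the medium partners and the neighbours of $v$ in its cell exclude at most $3(j-1+k_2)<|J|-2$ colours. So we can recolour $v$ with an interior colour of $J$ in such a way that all revealed edges at $v$ are respected.

This recolouring does not affect $L_t$. It changes the imbalance by at most $1$, and $\nu_Q$ by a factor $1+O(k_1/q)$. It is also at most $q$-to-one. Hence $X_t\ge\frac1{2eq}e^{-\log^2n}e^{-O(j\log n)}$, which proves~\eqref{eq:tail}.

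Now suppose that $t$ is not late, so $v_t$ is ordinary. Define $\hat g$ like $g_t$, but asking only that the endpoints of each edge have different colours, and let $\hat X=\mu_t(\hat g)$. Then $\hat X=X_t$ unless some partner is flexible, which has probability at most $2n^2/M$.

Let $(\sigma,\tau)$ be good. By Lemmas~\ref{lem:drift} and~\ref{lem:field}, all pools are typical, and replacing $h_{\bar t}$ by $h_t$ costs a factor $1+O(n/M)$. By~\eqref{eq:K} and $1+z\le e^z$,
\begin{align*}
\E[\hat g(\sigma)\hat g(\tau)]\quad&\le\quad\ip{\rho_0}{e^{\Phi_t}}+O(n/M)\\
&\le\quad1+\ip{\delta_0}{\Phi_t}+\frac2{q^2}\|\Phi_t\|^2+O(n/M)\quad=\quad1+O(n\eps_1^2).
\end{align*}
Similarly, by Jensen's inequality and $\log(1-z)\ge-z-z^2$ for small $z$,
\begin{align*}
\log\E\,\hat g(\sigma)\quad&\ge\quad\Big\langle\U+\alpha_0^\sigma,\;h_t^\sigma+\sum_{k\text{ active}}\log(1-\alpha_k^\sigma/p)\Big\rangle-O(n/M)\\
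&\ge\quad-\frac1p\sum_{k\text{ active, medium}}\ip{\alpha_0^\sigma}{\alpha_k^\sigma}-\frac3q\sum_{k\text{ active}}\|\alpha_k^\sigma\|^2-O(n/M)\quad\ge\quad-O(n\eps_1^2).
\end{align*}
The bad pairs have measure at most $e^{-n^2}$, and $0\le\hat g\le n^3$. So $\E\hat X\ge1-O(n\eps_1^2)$ and $\E\hat X^2\le1+O(n\eps_1^2)$, whence $\E(1-\hat X)^2=O(n\eps_1^2)$.

By~\eqref{eq:tail} with $j=k_2$, outside an event of probability $O(n^2/M)$ we have $X_t=\hat X\ge e^{-O(\log^2n)}$. In that case
\[-\log X_t\quad\le\quad1-\hat X+O(\log^2n)(1-\hat X)^2.\]
The exceptional event contributes $O(n^5/M)$. Taking expectations gives the bound $O(n\eps_1^2\log^2n)$, as required.\qed

\section{Bounding the weight of the bad pairs}\label{sec:pairs}

\subsection{Proof of Proposition~\ref{prop:pairs}}

Write $s=s_A$ and $m=|A|\ge M^3$. Note that $t-s<2m$, and that $s$ and $t$ lie in a common block of length $2m$. Call a factor \emph{negligible} if it is $\exp(O(n^{10}m/M))$. Such a factor is $\exp(o(\eps^2m))$.

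Condition on $\F_s$. Fix $\sigma$ and $\tau$ on the cells contained in $[0,s)$, and also on the current cell if $m<b$. This determines $L_s(\sigma)L_s(\tau)$ and the outcomes of the tests before $A$, which we assume to be passed. So Lemmas~\ref{lem:drift}(a) and~\ref{lem:field} apply at time $s$. From now on $\E$ averages over steps $s,\dots,t-1$ and over the remaining colours, sampled from the prior. Let $\Lambda=\prod_{s\le i<t}g_i(\sigma)g_i(\tau)$.

Let $Y$ be one of the at most $n+1$ functions attached to $A$, let $a$ be a centred function of norm one, and let $\lambda=c_0q^2\eps$ for a constant $c_0\in(0,1]$. We will show that for large $n$,
\begin{equation}\label{eq:goal}
\E\left[\Lambda\, e^{\lambda\ip aY}\right]\quad\le\quad\exp\left(C\lambda^2m/q^2\right),
\end{equation}
where $C\ge1$ does not depend on $c_0$. This is enough. Indeed, the centred unit sphere has a $\frac12$-net of size at most $5^{q^2}$, and $\|Y\|>\eps m$ implies $\ip aY>\eps m/2$ for some $a$ in the net. With $c_0=1/(4C)$ we get
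\[\E[\Lambda;\ A\text{ is not passed}]\quad\le\quad(n+1)5^{q^2}e^{-c_0q^2\eps^2m/4}.\]
Multiplying by $L_s(\sigma)L_s(\tau)$ and averaging over the fixed colours gives the proposition.

Let $\cC$ be the set of cells contained in $[s,t)$, and let $\Delta=\sum_{Q\in\cC}\Delta_Q$. Let $P$ be the set of other vertices inserted during $[s,t)$; they all lie in the current cell. We prove~\eqref{eq:goal} in four steps.

\emph{Step 1: simplifying the weights.} Replace `respects' by `has different colours at the endpoints', which can only increase $\Lambda$. Next replace every $h_{\bar i}$ by $h_s$. These functions are centred and bounded by $1$, so on the cells of $\cC$ this costs a factor $e^{O(\Delta)}$. On $P$ the cost is negligible: if $m>bM$ because $|P|\le b$, and otherwise by Lemma~\ref{lem:field}.

Given all colours and the order of insertion, the expectation now factorises over the matchings. At most $n+1+2m/b$ pools are involved. By Lemma~\ref{lem:iid}, at a negligible cost we may treat the labels drawn from each pool as independent samples.

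\emph{Step 2: the types active at time $s$.} These stay active, with the same pools, until time $t$. Let $\rho_k,\delta_k$ refer to time $s$. By~\eqref{eq:K}, a vertex with label $x$ receives from type $k$ the factor $1-p^{-2}K\delta_k(x)$. If $Y=Y_{A,k}$ and the step is in $A$, then the partner's label $y$ carries the extra weight $e^{\lambda\bar a(y)}$, where $\bar a=a-\ip a{\rho_k}$. We have $\|\bar a\|\le2$ and $\rho_k\le2/q^2$. So by $e^z\le1+z+z^2$ for $|z|\le1$, the factor is then at most
\[1-p^{-2}K\delta_k(x)-p^{-2}\lambda K(\rho_k\bar a)(x)+O(\lambda^2/q^2).\]
Here $\lambda K(\rho_k\bar a)$ is centred and has norm $O(\lambda/q)=O(n\eps_1)$.

Multiply over the active types and include the factors $e^{h_s}$. By Lemma~\ref{lem:field}, step $i$ contributes at most
\begin{equation}\label{eq:ext}
\exp\left(F_i(x_{v_i})+O(\lambda^2/q^2)\right),\qquad F_i\text{ centred},\qquad\|F_i\|=O(n\eps_1)=o(\lambda),
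\end{equation}
where $F_i$ depends only on whether $i\in A$. A free edge contributes the factor $1$, which is within a constant factor of the bound used for a revealed edge. There are $O(nm/M)$ flexible vertices among those inserted, so this discrepancy is negligible, both here and in Step 4.

\emph{Step 3: the case $m<b$.} Only the draws from $U_0$ remain, and this pool is typical at time $s$. Step $i$ contributes $\ip{\rho_0}{e^{F_i+\lambda\bar a}}$, where now $\bar a=a-\ip a{\rho_0}$ if $Y=Y_{A,0}$ and $i\in A$, and $\bar a=0$ otherwise. This is at most $1+\ip{\delta_0}{F_i}+O(\lambda^2/q^2)$. Since $\ip{\delta_0}{F_i}=O(n\eps_1^2)=o(\lambda^2/q^2)$, we obtain~\eqref{eq:goal}.

\emph{Step 4: the case $m\ge b$.} Fix the order of insertion, and index the functions in~\eqref{eq:ext} by vertices, with $F_v=0$ if $v$ has not been inserted. If $Y=Y_A$, add $\lambda a$ to $F_v$ for $v\in A$. Then $\|F_v\|\le2\lambda$, and $F_v$ is the same for all vertices of a cell $Q\in\cC$. So for such a cell
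\begin{equation}\label{eq:lin}
\sum_{v\in Q}F_v(x_v)\quad\le\quad2\lambda b\|\til\delta_Q\|+\Delta_Q.
\end{equation}

It remains to handle the matchings that become active after time $s$. The lower half $S$ of such a matching is a union of cells of $\cC$. Let $T$ be the union of the cells of $\cC$ in its upper half. Put $e_S=(\til\rho_S-\rho_S)_+$. This function has total mass at most $\Delta_S/|S|$, and $Ke_S\le K\til\rho_S\le2/q$. Since $1-K\til\rho_S=p^2+\til\delta_S$, a vertex of the upper half with label $x$ receives the factor
\[\frac{1-K\rho_S(x)}{p^2}\le e^{f_S(x)},\qquad\text{where}\quad f_S=\log(1+\til\delta_S/p^2)+2Ke_S\quad\text{and}\quad\|f_S\|_\infty=O(1/q).\]
Suppose that $T$ is nonempty. We replace $\rho_T$ by $\til\rho_T$, and note that $\ip{\til\rho_T}{Ke_S}=\ip{K\til\rho_T}{e_S}\le2\Delta_S/(q|S|)$. Jensen's inequality, \eqref{eq:CS}, the bound $|T|\le|S|$ and the convexity of $\varphi$ then give
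\begin{align*}
\sum_{v\in T}f_S(x_v)\quad&\le\quad|T|\log\left(1+\ip{\til\delta_S}{\til\delta_T}/p^2\right)+O(\Delta_{S\cup T}/q)\\
&\le\quad\frac b2\sum_{Q\subseteq S\cup T}\varphi(\til\delta_Q)+O(\Delta_{S\cup T}/q).
\end{align*}
Each cell occurs here at most once for each type $k>k_1$. So the sum over all these matchings is at most
\begin{equation}\label{eq:int}
\frac{n-k_1}2\,b\sum_{Q\in\cC}\varphi(\til\delta_Q)+O(\Delta\log n).
\end{equation}

The sets $S$ whose matchings involve $P$ are disjoint. As $Ke_S\le\Delta_S/|S|$, they contribute at most $\sum_{v\in P}F'(x_v)+2\Delta$ to the exponent, where $F'=p^{-2}\sum_S\til\delta_S$. If $m>bM$, the first term gives a negligible factor and we set $F'=0$. Otherwise there are $O(\log n)$ such sets, so
\[\|F'\|_\infty=O\Big(\frac{\log n}q\Big)\qquad\text{and}\qquad\|F'\|^2\le O(\log n)\sum_{Q\in\cC}\varphi(\til\delta_Q).\]
Now average over the colours of the current cell, applying Lemma~\ref{lem:cell}(a) to $F_v+\mathbf 1_{v\in P}F'$. Up to a negligible factor, the result is at most
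\begin{equation}\label{eq:part}
\exp\Big(\frac{16\lambda^2b}{q^2}+\frac b2\sum_{Q\in\cC}\varphi(\til\delta_Q)\Big).
\end{equation}

By~\eqref{eq:lin}, \eqref{eq:int} and~\eqref{eq:part}, the part of the exponent that is still random is at most
\[\sum_{Q\in\cC}\Big(\frac{n-k_1+1}2\,b\,\varphi(\til\delta_Q)+2\lambda b\|\til\delta_Q\|+O(\Delta_Q\log n)\Big).\]
The cells are independent under the prior, so Lemma~\ref{lem:cell}(b) gives~\eqref{eq:goal}.\qed

\subsection{Proof of Proposition~\ref{prop:upper}}

Let $t_*$ be the first time below $N$ that is not safe, and let $t_*=N$ if there is none. Consider the following events.
\begin{itemize}
\item At all times, the proportion of flexible vertices in each pool is at most $2n/M$. A pool $U_k(t)$ with $k>k_1$ is a uniform subset of a block, of deterministic size at least $M^4$. So by Hoeffding's inequality this event fails with probability at most $e^{-3n}$.
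\item We have $X_t\ge e^{-n^2}$ for all $t<t_*$. By Proposition~\ref{prop:step} this fails with probability at most $Ne^{-4n}$.
\item For all $t<N$ and $A\in\cL(t)$,
\[\sum_{s_A\le i<\min(t,t_*)}\min(-\log X_i,\,n^2)\quad\le\quad\frac c4q^2\eps^2|A|,\]
with $c$ as in Proposition~\ref{prop:pairs}. There are at most $2|A|$ terms. At most $4n|A|/M$ of them are late, since none is late when $|A|<b$. By Proposition~\ref{prop:step} their conditional means sum to at most $o(q^2\eps^2|A|)$. As $|A|\ge M^3$, Azuma's inequality and a union bound show that this event fails with probability at most $e^{-3n}$.
\item For all $t<N$ and $A\in\cL(t)$ we have $W_{t,A}\le e^{2n-cq^2\eps^2|A|}Z_{s_A}^2$. By Proposition~\ref{prop:pairs} and Markov's inequality this fails with probability at most $(n+1)Ne^{-2n}$.
\end{itemize}
With probability at least $1-e^{-n}$ all four hold, and then $Z_{t_*}>0$. If $t_*<N$, the $\mu_{t_*}^{\otimes2}$-measure of the bad pairs is
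\[\sum_{A\in\cL(t_*)}\frac{W_{t_*,A}}{Z_{t_*}^2}\quad\le\quad\sum_{A\in\cL(t_*)}e^{2n-\frac c2q^2\eps^2|A|}\quad\le\quad e^{-n^2}.\]
So $t_*$ is safe, a contradiction. Hence $t_*=N$ and $Z_N>0$, and Lemma~\ref{lem:repair} applies.\qed

\section{The lower bound}\label{sec:lower}

Here we prove Proposition~\ref{prop:lower}. The two halves of a block can avoid conflicts by favouring different colours, so we count colourings with a weight that pays for this in advance. For a block $B$ let
\[\Xi(B)\quad=\sum_{\sigma\text{ proper on }B}\exp\left(\frac{|B|\,\|\alpha_B^\sigma\|^2}{2p}\right).\]
Every term is at least one, so it suffices to show that $\Xi(V)<1$.

\begin{lemma}\label{lem:base}
Every cell $Q$ satisfies $\Xi(Q)\le q^bp^{bk_1/2}e^{o(b/q)}$, whatever its edges are.
\end{lemma}

\begin{proof}
Consider a uniform proper colouring of a graph of maximum degree at most $k_1$. Two distinct vertices have the same colour with probability at most $1/(q-k_1)$. If $v$ and $w$ are distinct and not adjacent, the colour of $w$ is therefore available at $v$ with probability at least $1-2k_1/q$. So they have the same colour with probability at least $(1-2k_1/q)/q$. Adding the edges of $Q$ one at a time, we see that it has at most $q^bp^{bk_1/2}e^{o(b/q)}$ proper colourings. This deals with the terms with $\|\alpha\|\le q^{-3/4}$.

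Now let $\pi=\U+\alpha$ with $\|\alpha\|>q^{-3/4}$. Taylor's theorem gives $D(\pi)\ge\|\alpha\|^2/(2/q+2\|\alpha\|)\ge\|\alpha\|/4$, and Pinsker's inequality gives $D(\pi)\ge\|\alpha\|_1^2/2\ge\|\alpha\|^2$. At most $q^be^{-bD(\pi)}$ colourings have empirical distribution $\pi$. They contribute at most $q^be^{-bD(\pi)/3}\le q^b\exp(-bq^{-3/4}/12)$. The sum of this over the at most $(b+1)^q$ choices of $\pi$ is less than $q^bp^{bk_1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $B$ be a block of type $k>k_1$, with halves $S,T$ of size $m$, and condition on all edges of smaller type. Fix a colouring of $B$. By Lemma~\ref{lem:iid} and the AM--GM inequality, the matching is properly coloured with probability at most
\[e^{n^3}\left(p-\ip{\alpha_S}{\alpha_T}\right)^m\quad\le\quad e^{n^3}p^m\exp\left(-m\ip{\alpha_S}{\alpha_T}/p\right).\]
We also have
\[\|\alpha_B\|^2-\ip{\alpha_S}{\alpha_T}\quad=\quad\tfrac14\|\alpha_S-\alpha_T\|^2\quad\le\quad\tfrac12\|\alpha_S\|^2+\tfrac12\|\alpha_T\|^2.\]
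So the conditional mean of $\Xi(B)$ is at most $e^{n^3}p^m\,\Xi(S)\Xi(T)$. By Markov's inequality, with probability at least $1-Ne^{-2n}$ we have $\Xi(B)\le e^{2n^3}p^m\,\Xi(S)\Xi(T)$ for all of the fewer than $N/b$ such blocks. On this event, Lemma~\ref{lem:base} and $-\log p\ge2/(2q-1)$ give
\[\frac1N\log\Xi(V)\quad\le\quad\log q+\frac n2\log p+o(1/q)\quad\le\quad\frac{(2q-1)\log q-n+o(1)}{2q-1}\quad<\quad0.\qedhere\]
\end{proof}

\section{Dependent twisted hypercubes}\label{sec:dep}

Finally we prove Proposition~\ref{prop:dep}. Revealing one block may now reveal the others of its type, so we cannot use the exploration of Section~\ref{sec:expl}. We go type by type instead, and \emph{defer} the few edges that we cannot handle. The set $\Vd$ will consist of their endpoints.

\subsection{Colouring the edges that are not deferred}

Let $\lambda=q^2\eps/100$, and for $k_1\le k\le n$ set
\[\Psi_k(\delta)=\frac{n-k+1}2\varphi(\delta)+2\lambda\|\delta\|,\qquad\theta_k=\frac{17\lambda^2}{q^2}+(k-k_1)\eps^2\log^3n\le\frac{\lambda\eps}4.\]
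For each block $B$ of type $k$ we construct a probability measure $\mu_B$. It is supported on colourings of $B$ that are proper apart from the deferred edges and have imbalance at most $b^{0.6}$ on every cell, and it satisfies
\begin{equation}\label{eq:ind}
\mu_B^{\otimes2}\left(e^{|B|\Psi_k(\til\delta_B)}\right)\quad\le\quad e^{\theta_k|B|}.
\end{equation}
For such colourings, $\alpha_B$ and $\delta_B-\til\delta_B$ have $\ell^1$ norm $O(1/M^2)$.

For a cell, take $\nu_Q$ conditioned on $I_Q\le b^{0.6}$. By~\eqref{eq:bal} this measure is at most $e^{b/M}\nu_Q^*$, so~\eqref{eq:ind} follows from Lemma~\ref{lem:cell}(b).

Now let $B$ have type $k>k_1$ and halves $S,T$ of size $m$. Condition on the construction for all smaller types, and suppose that it succeeded. Start from $\mu_0=\mu_S\otimes\mu_T$, and reveal the matching in a uniformly random order. Let $\xi_t$ be the $\mu_t$-probability that edge number $t+1$ is monochromatic. If $\xi_t>\frac12$, defer the edge and set $\mu_{t+1}=\mu_t$. Otherwise let $\mu_{t+1}$ be $\mu_t$ conditioned on this edge being properly coloured. Stop when $\lfloor mn^{-10}\rfloor$ edges remain, defer them too, and let $\mu_B$ be the final measure.

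Let $Z_t$ now denote $p^{-t}$ times the $\mu_0$-probability of the conditions imposed in the first $t$ steps. The two pools at time $t$ are the sets $S',T'$ of unmatched vertices of $S,T$. In this section a pair is \emph{bad} at time $t$ if $\max(\|\til\delta_S\|,\|\til\delta_T\|)>\eps$, or if
\[\max\left(\|\rho_{S'}-\rho_S\|,\|\rho_{T'}-\rho_T\|\right)\quad>\quad\eta_t:=\eps\sqrt{\frac m{q(m-t)}}.\]
The time $t$ is \emph{safe} if the bad pairs have $\mu_t^{\otimes2}$-measure at most $e^{-n^2}$.

\begin{lemma}\label{lem:level}
With probability at least $1-e^{-3n}$, all times are safe, at most $2mn^{-10}$ edges of the matching are deferred, and~\eqref{eq:ind} holds for $B$.
\end{lemma}

\begin{proof}
Conditionally on the first $t$ edges,
\begin{align*}
\E(\xi_t-1/q)&=\mu_t\big(\ip{\alpha^\sigma_{S'}}{\alpha^\sigma_{T'}}\big),\\
\E(\xi_t-1/q)^2&=\mu_t^{\otimes2}\big(\ip{\delta_{S'}}{\delta_{T'}}\big)-\tfrac2q\,\mu_t\big(\ip{\alpha^\sigma_{S'}}{\alpha^\sigma_{T'}}\big).
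\end{align*}
At a safe time both are $O(\eps^2m/(m-t))$, and hence so is the probability of deferring. Whether or not the edge is deferred, $-\log(Z_{t+1}/Z_t)\le z+z^2$ with $z=(\xi_t-1/q)/p$. The bounds sum over $t$ to $O(\eps^2m\log n)$. Let $d=\eps^2m\log^{3/2}n$. By Azuma's inequality, with probability at least $1-e^{-4n}$ the following holds up to and including the first unsafe time: $Z_t\ge e^{-d}$, and at most $d$ revealed edges are deferred.

For a pair $(\sigma,\tau)$, let $\Lambda_t$ be $p^{-2t}$ times the indicator that all but at most $d$ of the first $t$ edges are properly coloured by both. While at most $d$ edges are deferred, we have $\mu_t^{\otimes2}\le Z_t^{-2}\Lambda_t\,\mu_0^{\otimes2}$. Apply Lemma~\ref{lem:iid} to the orderings of both $S$ and $T$. With independent labels, an edge is proper for both colourings with probability $p^2+\ip{\til\delta_S}{\til\delta_T}+O(1/M)$. Summing over the $e^{O(d\log n)}$ sets of exceptional edges and using~\eqref{eq:CS}, we get
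\begin{equation}\label{eq:Lam}
\E\Lambda_t\quad\le\quad\exp\left(\frac m2\big(\varphi(\til\delta_S)+\varphi(\til\delta_T)\big)+O(d\log n)\right).
\end{equation}

We use this to bound $\E\,\mu_0^{\otimes2}(\Lambda_t;\text{ bad})$. By~\eqref{eq:ind} for $S$ and $T$, the pairs with $\max(\|\til\delta_S\|,\|\til\delta_T\|)>\eps$ contribute at most
\[\exp\left(2\theta_{k-1}m-2\lambda\eps m+O(d\log n)\right)\quad\le\quad e^{-\lambda\eps m}.\]
For the other pairs, the right-hand side of~\eqref{eq:Lam} is $e^{O(d\log n)}$, and $\rho_S,\rho_T\le2/q^2$. With independent labels, the pools are independent of $\Lambda_t$. A net as in Section~\ref{sec:pairs} and the Chernoff bound show that one of them deviates by more than $\eta_t$ with probability at most $2\cdot5^{q^2}\exp(-c'q^2\eta_t^2(m-t))$, for a constant $c'>0$. Here we used that $q^2\eta_t=o(1)$. Since $q^2\eta_t^2(m-t)=q\eps^2m$, altogether
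\[\E\,\mu_0^{\otimes2}(\Lambda_t;\text{ bad})\quad\le\quad e^{-c'q\eps^2m/2}.\]
By Markov's inequality, with probability at least $1-e^{-4n}$ we have $\mu_0^{\otimes2}(\Lambda_t;\text{ bad})\le e^{-2d-n^2}$ for all $t$. Together with the first paragraph, this rules out a first unsafe time.

Finally, $2\Psi_k(\til\delta_B)\le\Psi_k(\til\delta_S)+\Psi_k(\til\delta_T)$ by convexity, and $\Psi_k+\varphi/2=\Psi_{k-1}$. So at the final time $t$, \eqref{eq:Lam} and~\eqref{eq:ind} for $S$ and $T$ give
\[\E\,\mu_0^{\otimes2}\left(\Lambda_te^{2m\Psi_k(\til\delta_B)}\right)\quad\le\quad e^{2m\theta_{k-1}+O(d\log n)}.\]
Markov's inequality with the factor $e^{4n}$, and $Z_t\ge e^{-d}$, now give~\eqref{eq:ind} for $B$, because $d\log n=o(\eps^2m\log^3n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dep}}

We stop the construction after the first type, if any, at which the conclusion of Lemma~\ref{lem:level} fails for some block. With probability at least $1-Ne^{-3n}$ there is no such type. Any colouring in the support of $\mu_V$ is then proper on $G-\Vd$.

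Fix a vertex $v$ and let $w_i$ be its neighbour of type $i$. The vertices $v,w_1,\dots,w_{k-1}$ lie in one half of one block of type $k$, and they are known before type $k$ is revealed. When the construction succeeds, the number of neighbours of $v$ in $\Vd$ is at most the number of events of the following three kinds, over all $k>k_1$.
\begin{itemize}
\item The vertex $w_k$ is an endpoint of a deferred edge of type less than $k$. Given the smaller types, $w_k$ is uniform on the other half, so this has probability at most $2n^{-9}$.
\item The type $k$ edge at a given $z\in\{v,w_1,\dots,w_{k-1}\}$ is among those left at the end. For any $j$ of these vertices, this happens to all of them with conditional probability at most $n^{-10j}$.
\item The type $k$ edge at such a $z$ is revealed at a safe time $t$ and has $\xi_t>\frac12$. Given that the edge is at $z$, its other endpoint is uniform on the opposite pool $U$. Hence
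\[\E(\xi_t-1/q)^2=\mu_t^{\otimes2}\Big(\delta_U(x_z)-\tfrac1q\alpha_U^\sigma(\sigma(z))-\tfrac1q\alpha_U^\tau(\tau(z))\Big)\le n^{-190}.\]
So this event has conditional probability at most $n^{-10}$.
\end{itemize}
There are at most $n^2$ possible events of each kind. So at least $j$ events of a given kind occur with probability at most $(2n^{-7})^j$. For $j=\lceil n/(3\log n)\rceil$ this is at most $e^{-2n}$. A union bound over the three kinds and over $v$ finishes the proof.\qed

\begin{remark}
Two questions are left open. We have not optimised the constant $200$, and for a set of $n$ of density zero Theorem~\ref{thm:main} does not decide between two values. We also do not know whether the upper bound of Theorem~\ref{thm:main} holds for the duplicube.
\end{remark}

\end{document}
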